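\documentclass[prb,onecolumn,notitlepage,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\dis}[1]{\left\langle #1\right\rangle_{\mathrm{dis}}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Algebraic decay of Majorana edge correlations in disordered interacting
Kitaev chains under dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long-time decay of the Majorana edge correlation in a
bond-disordered Kitaev chain with particle loss and gain in the bulk. Numerical
work reported a stretched exponential, with a universal exponent $2/3$ for pure
loss. We prove that this is not the asymptotic law. With one protected site at
each end of a long chain, the disorder average decays as $t^{-1}$ without
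interactions, as $t^{-2}$ with interactions and pure loss, and at least
exponentially with interactions and any nonzero gain. The oscillating prefactors
of both power laws are obtained exactly. The results hold for every disorder
strength and for interactions below an explicit threshold set by the damping,
apart from one fine-tuned line. We also derive the weak-coupling scaling
function, which resembles a stretched exponential over finite windows, and give
algebraic bounds for any number of protected sites.
\end{abstract}

\maketitle

\section{Introduction}

The Kitaev chain is the simplest model in which a symmetry protects modes at the
boundary of a sample~\cite{Kitaev}. Its two Majorana modes store information
nonlocally as long as fermion parity is conserved. An environment that exchanges
particles with the wire breaks this symmetry and gives the modes a finite
lifetime~\cite{Goldstein}. Carmele, Heyl, Kraus and Dalmonte proposed disorder as
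a remedy~\cite{Carmele}. In simulations with random bonds and losses in the bulk,
they found that the averaged edge-edge correlation $\bar\theta(t)$ behaves at long
times as $\exp[-(t/t_0)^\alpha]$. The exponent was $\alpha\simeq2/3$ both with and
without interactions, and close to $3/4$ in the presence of gain. The stretched
exponential has since entered the review literature~\cite{Review}, but we know of
no derivation.

In this work we solve the long-time problem, including interactions. For one
protected site at each edge, chemical potential $\mu$ and interaction $U$, we prove
\begin{equation}
\bar\theta(t)\simeq
\begin{cases}
|A_0|^2\,t^{-1}\cos^2(\mu t-\arg A_0), & U=0,\\
|A_1|^2\,t^{-2}\cos^2[(\mu-U/2)t-\arg A_1], & U\neq0,\ \text{loss only},\\
O(e^{-ct}), & U\neq0,\ \text{loss and gain},
\end{cases}
\label{eq:summary}
\end{equation}
with nonzero amplitudes $A_0$ and $A_1$. For pure loss the average thus outlives
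every stretched exponential. The free and the interacting chain, however, follow
different laws.

Stretched exponentials have been studied extensively for the bulk imbalance of
localized systems under dephasing, where they reflect a broad distribution of
local rates~\cite{Fischer,Levi}. The work closest in spirit to ours is that of
Ghosh and \v{Z}nidari\v{c}~\cite{Ghosh}. Using perturbation theory and numerics for
the noninteracting XX chain, they found that the stretched exponential is confined
to a finite window and is followed by a diffusive power law. That mechanism needs a
conserved density, which our model lacks. Our tails come from rare weak bonds, a
familiar source of power laws in closed systems~\cite{Motrunich,Griffiths}. Edge
correlations of clean chains under dephasing were studied in
Refs.~\onlinecite{Vasiloiu,Shibata}.

On the rigorous side, oscillator norms yield mixing bounds for perturbations of
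uniformly relaxing systems~\cite{Majewski,Bertini,Smid,Montana}. We use this method
for the bulk. It does not decide the fate of an undamped edge, whose relaxation
rate can be arbitrarily small and may be generated entirely by the interaction.
Our main technical step is to find all couplings at which this rate vanishes, in
the infinite chain and without expanding in $U$.

Section~\ref{sec:model} defines the model and reduces it to a single edge.
Section~\ref{sec:fixed} treats a fixed realization of the bonds. We derive the
power laws in Sec.~\ref{sec:disorder} and add gain in Sec.~\ref{sec:gain}.
Section~\ref{sec:crossover} concerns intermediate times, and Sec.~\ref{sec:d}
concerns several protected sites.

\section{Model and master equation}
\label{sec:model}

We consider spinless fermions $c_l$ on $N$ sites, with $n_l=c_l^\dagger c_l$ and
Majorana operators $a_l=c_l+c_l^\dagger$, $b_l=i(c_l^\dagger-c_l)$. In terms of
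$h_l=ib_la_{l+1}$ and $Z_l=ia_lb_l=2n_l-1$,
\begin{equation}
H=\sum_l J_lh_l+\frac{\mu}{2}\sum_lZ_l+\frac U4\sum_lZ_lZ_{l+1}.
\end{equation}
The $J_l$ are independent and uniform in $[0,W]$. This is the model of
Ref.~\onlinecite{Carmele} with pairing equal to hopping on every bond, so that
$U=0$ is the random Ising chain.

The jump operators $K$ are $\sqrt\kappa\,c_l$ and $\sqrt\gamma\,c_l^\dagger$ for
$d<l\le N-d$, with $\kappa>0$ and $\gamma\ge0$. Thus $d\geq1$ sites are protected
at each end. Even observables evolve with $T_t=e^{t\cL}$, where
\begin{equation}
\cL A=iH_e^\dagger A-iAH_e+\sum_KK^\dagger AK,\qquad
H_e=H-\frac i2\sum_KK^\dagger K .
\label{eq:lindblad}
\end{equation}
The initial state is the ground state of the ideal chain, with all $h_l=-1$ and
$\Theta=ia_1b_N=1$. We write $\theta_N(t)$ for the expectation of $T_t\Theta$ in
this state, and study
\[
\bar\theta(t)=\lim_{N\to\infty}\dis{\theta_N(t)}.
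\]

We set $g=(\kappa+\gamma)/2$ and $\Omega=\mu-U/2$. Unless stated otherwise we assume
\begin{equation}
6|U|\sqrt{1+\pi|\mu|/g}<g .
\label{eq:weak}
\end{equation}
This does not restrict $W$, and it is automatic for $U=0$. It holds for the data
sets from which the exponents of Ref.~\onlinecite{Carmele} were read off. These have
$d=1$ and either $U=0$, or $\mu=0$, $\kappa=1$ and $U\le0.06$. Positive constants
$C,c$ may depend on $\mu,U,\kappa,\gamma,W,d$, but not on $N$, $t$ or the
realization.

To evolve odd operators we add an idle site $0$ and define
$T_t(a_0A)=a_0T_t(A)$. On operators of either parity, $T_t$ is then a contraction
in operator norm, preserves adjoints, and obeys the Schwarz inequality
$T_t(A)T_t(A)^\dagger\le T_t(AA^\dagger)$. The dissipator of site $l$ acts only on
the site-$l$ factor of a Majorana monomial, according to
\begin{equation}
1\mapsto0,\qquad a_l\mapsto-ga_l,\qquad b_l\mapsto-gb_l,\qquad
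Z_l\mapsto-2g(Z_l-\sigma),\qquad \sigma=\frac{\gamma-\kappa}{\gamma+\kappa}.
\label{eq:rule}
\end{equation}

\subsection{Confinement of edge operators}

Consider a chain on the sites $1,\dots,n$ in which all sites $l>d$ are damped. For
a Majorana $w$, let $\partial_wA=\frac12[w,A]$ if $A$ is even and
$\partial_wA=\frac12\{w,A\}$ if $A$ is odd. The contraction
$A\mapsto A-w\partial_wA$ deletes all monomials containing $w$. Deleting a set of
Majoranas therefore changes $A$ by at most the sum of $\|\partial_wA\|$ over that
set. We assign the position $x_w=l$ to $w=b_l$ and $w=a_{l+1}$, and define
\[
\|A\|_*=\|A\|+\sum_we^{\lambda x_w}\|\partial_wA\| .
\]

\begin{lemma}
\label{lem:conf}
For every sufficiently small $\lambda>0$, uniformly in $n$,
\begin{equation}
\|T_tA\|_*\le Ce^{-ct}\|A\|_*+C\|A\| .
\label{eq:LY}
\end{equation}
A chain $R$ with no protected site, possibly with an extra term $-UZ/4$ on its
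first site, has an even stationary state $\omega$ such that
\begin{equation}
\|T^R_tA-\omega(A)\|\le Ce^{-ct}\|A\|_* .
\label{eq:mix}
\end{equation}
\end{lemma}

\begin{proof}
We follow the intertwining strategy of Refs.~\onlinecite{Bertini,Smid}. For damped
$w$, Eq.~\eqref{eq:rule} and the graded Leibniz rule give
\begin{equation}
\partial_w\cL A=(\cL-g)\partial_wA
+\sum_{w'\,\mathrm{damped}}M_{ww'}\partial_{w'}A+R_w(A).
\label{eq:inter}
\end{equation}
The matrix $M$ is real, antisymmetric and tridiagonal. Its entries are $\pm\mu$
between $a_l$ and $b_l$, and $\pm2J_l$ between $b_l$ and $a_{l+1}$. The remainder
$R_w$ collects the interaction and the bond $J_d$. A quartic term containing $w$
contributes at most $\frac{|U|}2\sum\|\partial_{w'}A\|$, summed over its other
three Majoranas. Each Majorana lies in at most two such terms. With
$S(A)=\sum_{w\,\mathrm{damped}}e^{\lambda x_w}\|\partial_wA\|$ we obtain
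\[
\sum_we^{\lambda x_w}\|R_w(A)\|\le3|U|e^{2\lambda}S(A)+C\|A\|,
\]
where the last term accounts for the protected Majoranas.

Let $v$ be the column of $e^{tM}$ belonging to a Majorana at position $x_0$. Then
$\|v\|_2=1$. Also $\|(x-x_0)v\|_2\le|\mu|t$, because $\|[x,M]\|\le|\mu|$. The
Cauchy--Schwarz inequality with weight $1+(x-x_0)^2/(\mu t)^2$ gives
$\|v\|_1\le2\sqrt{1+\pi|\mu|t}$; for $\mu t=0$ this bound is immediate. The
exponential series gives $\sum_w|v_w|e^{|x_w-x_0|}\le e^{Ct}$. By H\"older's
inequality,
\[
e^{-gt}\sum_w|v_w|e^{\lambda|x_w-x_0|}\le G(t):=2\sqrt{1+\pi|\mu|t}\;e^{-(g-C\lambda)t}.
\]
We now solve Eq.~\eqref{eq:inter} by variation of constants. Since $T_t$ is a
contraction,
\[
S(T_tA)\le G(t)S(A)+\int_0^tG(t-s)\big[3|U|e^{2\lambda}S(T_sA)+C\|A\|\big]ds .
\]
At $\lambda=0$, Jensen's inequality gives
$\int_0^\infty G\,dt\le2g^{-1}\sqrt{1+\pi|\mu|/g}$. By Eq.~\eqref{eq:weak} we thus
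have $3|U|e^{2\lambda}\int_0^\infty e^{ct}G(t)\,dt<1$ for small $\lambda$ and $c$.
Iterating the integral inequality proves Eq.~\eqref{eq:LY}.

Without protected sites the term $C\|A\|$ is absent, and the boundary term is
counted in place of the missing quartic term. Then $T^R_tA$ lies within
$Ce^{-ct}\|A\|_*$ of a scalar. As $T^R_t$ is a unital contraction, these scalars
converge at the same rate. This is Eq.~\eqref{eq:mix}.
\end{proof}

A local term of $\cL$ applied to $A$ is bounded by $C\sum\|\partial_wA\|$, summed
over its support. By Duhamel's formula and Eq.~\eqref{eq:LY}, changing or removing
the terms beyond site $n$ changes $T_tA$ by at most $Cte^{-\lambda n}\|A\|_*$.
Hence the dynamics of the half-infinite chain exists and obeys
Lemma~\ref{lem:conf}. It is also continuous in the couplings: $T_tA$ depends
continuously, in operator norm, on $J$ in the compact product space
$[0,W]^{\mathbb N}$.

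Let $\cB$ be the Banach space of odd quasilocal operators with $\|A\|_*<\infty$.
Deleting distant Majoranas shows that local operators are dense in $\cB$, and that
the unit ball of $\cB$ is compact in operator norm. Applying Eq.~\eqref{eq:LY} with
a slightly larger $\lambda$ to local operators shows that $T_t$ is strongly
continuous on $\cB$.

\subsection{Reduction to one edge}

Let $\omega_0$ be the even state of the half-infinite chain with all $h_l=-1$, and put
\[
f(t)=\omega_0(a_1\,T_ta_1).
\]
This function is real, and $|f|\le1$. We claim that
\begin{equation}
\left|\dis{\theta_N(t)}-\dis{f(t)}^2\right|\le C(1+t)e^{-cN},
\qquad\text{so that}\qquad \bar\theta(t)=\dis{f(t)}^2 .
\label{eq:factor}
\end{equation}
Indeed, removing the terms across the central bond changes $T_t\Theta$ by at most
$Cte^{-cN}$. By Eq.~\eqref{eq:rule}, $a_1$ and $b_N$ then evolve separately.
Deleting the two Majoranas of that bond costs a further $Ce^{-cN}$. A remaining
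monomial has nonzero initial expectation only if it is $\Theta$ times a product of
$h_l$'s. The expectation therefore factorizes into the functions $f$ of the two
halves. These depend on disjoint sets of bonds, and they are related by the
reflection $c_l\to ic_{N+1-l}$. This proves Eq.~\eqref{eq:factor}. In particular,
the power laws below describe finite chains up to times exponentially long in $N$.

\section{Fixed realization of the bonds}
\label{sec:fixed}

From here until Sec.~\ref{sec:d} we take $d=1$ and $(\mu,U)\ne(0,0)$. The main
result of this section is that the edge relaxes exponentially unless the couplings
lie in the \emph{cut set}
\[
\mathcal C=
\begin{cases}
\{J_1=0\},&U=0,\\
\{J_1=J_2=0\},&U\neq0,\ \gamma=0,\\
\emptyset,&U\ne0,\ \gamma>0 .
\end{cases}
\]

\begin{theorem}
\label{thm:fixed}
On every closed set of couplings disjoint from $\mathcal C$ there are $C,c>0$ such
that $\|T_tA\|_*\le Ce^{-ct}\|A\|_*$ for all $A\in\cB$. In particular,
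$|f(t)|\le Ce^{-ct}$ on that set.
\end{theorem}

The physical reason is simple. Setting $J_1=0$ stops particles from leaving site 1.
With interactions, however, fluctuations of $n_2$ still dephase that site. They
stop only if site 2 stays empty, which requires $J_2=0$ and no gain. The proof must
show that no other mechanism protects an odd operator. We adapt the
invariant-subspace analysis of finite Lindbladians~\cite{Baumgartner} to the
infinite chain. No faithful stationary state is assumed.

\begin{proof}
\emph{Step 1: a nondecaying orbit.}
Fix $J\notin\mathcal C$ and a Hermitian $A\in\cB$. Suppose that $\|T_tA\|$
decreases to a limit $r>0$. By Eq.~\eqref{eq:LY} the orbit is relatively compact in
operator norm. A diagonal argument gives times $t_n\to\infty$ such that
$T_{t_n+t}A\to B(t)$ for all real $t$. The operators $B(t)$ are odd, Hermitian and
bounded in $\cB$. They satisfy $\|B(t)\|=r$ and $T_sB(t)=B(t+s)$.

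Put $Y(t)=r-ia_0B(t)$. Then $Y\geq0$ and $\dot Y=\cL Y$. Since $Z_0$ anticommutes
with $ia_0B$, the spectrum of $ia_0B$ is symmetric, and $0$ lies in the spectrum of
$Y(t)$. Call an even positive functional $\phi$ \emph{null at $t$} if
$\phi(Y(t))=0$. Null states thus exist at every $t$.

\emph{Step 2: operators that preserve null functionals.}
Call a local operator $L$ of definite parity \emph{admissible} if
$\phi(L^\dagger Y(t)L)=0$ for all $t$ and all $\phi$ null at $t$. By
Cauchy--Schwarz this is equivalent to $\phi(QY(t)L)=0$ for all $Q$. Products of
admissible operators are admissible, and so are linear combinations of equal
parity.

The nonnegative function $s\mapsto\phi(Y(s))$ has zero derivative at $s=t$. By
Eq.~\eqref{eq:lindblad} this reads $\sum_K\phi(K^\dagger YK)=0$. Hence all jump
operators are admissible. Here and below we apply Eq.~\eqref{eq:lindblad} to finite
truncations of $\cL$, which converge on operators with finite $\|\cdot\|_*$.

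Next, if $L$ is admissible then so is $[L,H_e]$. To see this, note that
$\phi\circ T_s$ is null at $t-s$. Therefore $\phi(T_s[QY(t-s)L])=0$ for $s\ge0$ and
every local $Q$ of the same parity as $L$. Differentiating at $s=0$ gives
\[
\phi\big(\cL(QYL)\big)-\phi\big(Q(\cL Y)L\big)=0 .
\]
Insert Eq.~\eqref{eq:lindblad}. All terms ending in $YL$, $YLK$ or $YKL$ vanish.
What remains is $\phi(QY[L,H_e])=0$, and we take $Q=[L,H_e]^\dagger$.

\emph{Step 3: emptying the bulk.}
Start with a state that is null at $0$. For $l=2,3,\dots$ in turn, replace $\phi$ by
$\phi(c_l^\dagger\,\cdot\,c_l)/\phi(n_l)$ whenever $\phi(n_l)\ne0$. The new state is
null, site $l$ is empty, and the sites treated earlier remain empty. A weak limit
point is a null state in which all sites $l\ge2$ are empty.

We diagonalize its even density matrix on the sites 0 and 1. This gives a unit
vector $\psi$ in Fock space with $Y(0)\psi=0$, $P\psi=\psi$ and
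$Z_0Z_1\psi=\pm\psi$. Here $P$ projects on the vacuum of the sites $l\ge2$.

For admissible $L,L'$ acting on the chain, $L\psi$ and $Z_0L'\psi$ lie in the
eigenspaces of $ia_0B(0)$ with eigenvalues $r$ and $-r$. Hence
\begin{equation}
\langle\psi|Z_0\,PL^\dagger L'P|\psi\rangle=0 .
\end{equation}
Since $\langle\psi|Z_0Z_1|\psi\rangle=\pm1$, we reach a contradiction once $Z_1$ is
shown to be a linear combination of such compressions $PL^\dagger L'P$.

\emph{Step 4: constructing $Z_1$.}
Subtracting multiples of $c_2$ and $c_3$ from $[c_2,H_e]$ shows that
\[
L=-iJ_1b_1-J_2c_3^\dagger+U(n_1+n_3)c_2
\]
is admissible. So is $L'=[L,H_e]$. Using $c_2H_eP=LP$ we find
\[
L'P=\big[2J_1^2a_2-J_1\Omega a_1+iJ_2^2b_2+Q_{34}
-U(n_1+n_3)(iJ_1b_1+J_2c_3^\dagger)\big]P,
\]
where $Q_{34}$ is an odd operator on the sites 3 and 4. On the range of $P$, therefore,
\[
PL'P=-J_1(\Omega a_1+iUn_1b_1),\qquad Pc_2L'P=2J_1^2-J_2^2,\qquad
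Pc_3L'P=-UJ_2n_1+\text{const}.
\]
We also have $PL^\dagger=P(iJ_1b_1-J_2c_3)$ and $PL=P(-iJ_1b_1+Un_1c_2)$. It follows that
\begin{align}
PL^\dagger L'P&=\big[(\mu-U)J_1^2+\tfrac U2J_2^2\big]Z_1+\text{const},
\label{eq:id1}\\
P(L^\dagger+L)L'P&=UJ_1^2\,Z_1+\text{const}.
\label{eq:id2}
\end{align}
The constants are compressions for the admissible pair $(1,1)$, and $PLL'P$ is the
compression for $(1,LL')$.

Equation~\eqref{eq:id2} yields $Z_1$ if $UJ_1\ne0$. Equation~\eqref{eq:id1} yields
it if $U=0$ and $J_1\ne0$, or if $J_1=0$ and $UJ_2\neq0$. Finally let $\gamma>0$ and
$U\ne0$. Then every local operator of definite parity on the sites $l\geq2$ is
admissible. Up to such an operator, $[b_2,H_e]=-\frac{iU}2Z_1a_2$, so $Z_1$ itself
is admissible. These cases exhaust the complement of $\mathcal C$. We conclude that
$\|T_tA\|\to0$ for all $A\in\cB$.

\emph{Step 5: uniformity.}
The functions $(J,A)\mapsto\|T_tA\|$ are continuous on the product of our closed set
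with the unit ball of $\cB$, taken with the operator norm. This product is compact,
and the functions decrease to zero. By Dini's theorem they do so uniformly.
Equation~\eqref{eq:LY} then gives
\[
\|T_{2t}A\|_*\le Ce^{-ct}\|T_tA\|_*+C\|T_tA\|\le\tfrac12\|A\|_*
\]
for one sufficiently large $t$, and we iterate. This last step is the classical
two-norm argument~\cite{ITM}.
\end{proof}

\section{Disordered Kitaev chain}
\label{sec:disorder}

By Theorem~\ref{thm:fixed}, almost every sample relaxes exponentially. The average
is nevertheless algebraic, because the rate vanishes quadratically at the cut set.
This is our main result.

\begin{theorem}
\label{thm:main}
Let $d=1$ and $\Omega\ne0$, and assume Eq.~\eqref{eq:weak}.

(a) If $U=0$, then for every $\gamma\geq0$
\[
\bar\theta(t)=|A_0|^2\,t^{-1}\cos^2(\mu t-\arg A_0)+O(t^{-3/2}).
\]

(b) If $U\ne0$ and $\gamma=0$, then
\[
\bar\theta(t)=|A_1|^2\,t^{-2}\cos^2(\Omega t-\arg A_1)+O(t^{-5/2}).
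\]
The amplitudes are given in Eqs.~\eqref{eq:A0} and \eqref{eq:A1}, and neither
vanishes.
\end{theorem}

The two cases share the following argument. Let $\mathbf J$ denote $J_1$ in case (a)
and $(J_1,J_2)$ in case (b). Let $T^0_t$ be the evolution at $\mathbf J=0$. We will
find a local odd operator $\xi$ and a bounded functional $\ell$, with
$\ell(\xi)=\ell(a_1)=1$ and $\ell(\xi^\dagger)=0$, such that
\begin{equation}
T_t^0A=e^{-i\Omega t}\ell(A)\,\xi
+e^{i\Omega t}\,\overline{\ell(A^\dagger)}\,\xi^\dagger+O(e^{-ct}\|A\|_*)
\label{eq:split}
\end{equation}
and $T_t^0\xi=e^{-i\Omega t}\xi$. It is enough to bound the error in operator norm.
Applying $T_t^0$ once more and using Eq.~\eqref{eq:LY} then bounds it in $\cB$.

The bonds enter through the bounded operators $\cV_j=i[h_j,\,\cdot\,]$ on $\cB$.
Choose $\tau>0$ with $e^{2i\Omega\tau}\ne1$. By Eq.~\eqref{eq:split}, $T_\tau^0$ has
two simple eigenvalues on the unit circle, and the rest of its spectrum lies in a
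smaller disk. Its resolvent on fixed contours separating these three parts is
bounded uniformly in the other bonds. Analytic perturbation theory~\cite{Kato}
therefore applies for $|\mathbf J|<\delta$, with uniform $\delta$ and uniform
errors. The perturbed spectral projections commute with all $T_t$, so
\begin{equation}
f(t)=2\re\big\{[\omega_0(a_1\xi)+O(|\mathbf J|)]\,e^{\zeta t}\big\}+O(e^{-ct}),
\qquad
\zeta=-i\Omega-\sum_jq_jJ_j^2+O(|\mathbf J|^3).
\label{eq:pert}
\end{equation}
Linear and mixed terms are absent from $\zeta$, because conjugation with
$Z_1\cdots Z_j$ reverses the sign of $J_j$ alone. The second-order coefficients are
\begin{equation}
q_j=-\int_0^\infty e^{i\Omega t}\,\ell\big(\cV_jT_t^0\cV_j\xi\big)\,dt .
\label{eq:q}
\end{equation}

We will show that $\re q_j\ge c$ uniformly. The errors in Eq.~\eqref{eq:pert} are then
bounded by $C(|\mathbf J|+|\mathbf J|^3t)e^{-c|\mathbf J|^2t}+Ce^{-ct}$. The region
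$|\mathbf J|\ge\delta$ contributes $O(e^{-ct})$ by Theorem~\ref{thm:fixed}. Gaussian
integration over the $m=1$ or $2$ weak bonds gives
\begin{equation}
\dis{f(t)}=2\re\Big[\omega_0(a_1\xi)\,e^{-i\Omega t}
\Big\langle\prod_{j=1}^m\frac{\sqrt\pi}{2W\sqrt{q_jt}}\Big\rangle_{\rm dis}\Big]
+O(t^{-(m+1)/2}).
\label{eq:avg}
\end{equation}
Each factor $q_j^{-1/2}$ has argument in $(-\pi/4,\pi/4)$. A product of at most two
such factors has positive real part, so the average over the other bonds cannot
cancel. Together with Eq.~\eqref{eq:factor} this proves the theorem, once we have
established Eq.~\eqref{eq:split} and computed the $q_j$.

\subsection{Non-interacting case}

At $J_1=0$, site 1 decouples from the damped chain $R$ formed by the sites $l\ge2$.
Equation~\eqref{eq:split} follows from Eq.~\eqref{eq:mix}, with $\xi=c_1$ and
$\ell(O_1O_R)=\operatorname{tr}(c_1^\dagger O_1)\,\omega(O_R)$ on products of
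operators on site 1 and on $R$.

We have $\cV_1c_1=ia_2$ and $\ell(\cV_1a_2)=2i$, while $\cV_1$ annihilates the other
Majoranas of $R$. The coefficient of $a_2$ in $T^R_ta_2$ is
$e^{-gt}\int e^{-i\varepsilon t}d\nu_0(\varepsilon)$. Here $\nu_0$ is the spectral
measure of $iM$ at $a_2$, that is, the boundary density of states of the closed
chain $R$. Thus
\begin{equation}
q_1=\int\frac{2\,d\nu_0(\varepsilon)}{g+i(\varepsilon-\mu)},\qquad
A_0=\frac{\sqrt\pi}{2W}\dis{q_1^{-1/2}} .
\label{eq:A0}
\end{equation}
Since $\nu_0$ is a probability measure supported in $|\varepsilon|\le2W+|\mu|$, we
have $\re q_1\ge c$. This proves part (a).

\subsection{Interacting case}

Now let $\gamma=0$, so that $g=\kappa/2$, and let $R$ consist of the sites $l\ge3$. At
$J_1=J_2=0$ the Hamiltonian is, up to a constant,
\[
\Omega(n_1+n_2)+Un_1n_2+\tfrac U2n_2Z_3+H_R,
\]
where $H_R$ includes the boundary term $-UZ_3/4$. The operator $c_1n_2$ has eigenvalue
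$-\kappa-i(\Omega+U)$ under the generator, and
$\cL c_1=-i\Omega c_1-iUc_1n_2$. The eigenoperator with eigenvalue $-i\Omega$ and the
functional we need are
\[
\xi=c_1(1-n_2+\beta n_2),\qquad\beta=\frac\kappa{\kappa+iU},\qquad
\ell(O_1O_2O_R)=\operatorname{tr}(c_1^\dagger O_1)\,\langle0|O_2|0\rangle\,\omega(O_R).
\]

To verify Eq.~\eqref{eq:split}, put $P_2=1-n_2$. An empty site 2 stays empty. The
compression of $T_s^0A$ by $P_2$ therefore evolves with the rotation of site 1 at
frequency $\Omega$, times $T_s^R$. By Eq.~\eqref{eq:mix},
\[
P_2(T^0_sA)P_2=P_2\big[e^{-i\Omega s}\ell(A)c_1
+e^{i\Omega s}\,\overline{\ell(A^\dagger)}\,c_1^\dagger\big]+O(e^{-cs}\|A\|_*).
\]
Since $T^0_sn_2=e^{-\kappa s}n_2$, the Schwarz inequality gives
$\|T_s^0(B-P_2BP_2)\|\le2e^{-gs}\|B\|$ for every odd $B$. Moreover
$T_s^0(P_2c_1)=e^{-i\Omega s}\xi+O(e^{-\kappa s})$. Taking $B=T_s^0A$ and $s=t/2$ proves
Eq.~\eqref{eq:split}.

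The operators $\cV_j\xi$ contain one factor $c_2$ or $c_2^\dagger$. When $O_R$ is
multiplied by $c_2$, it evolves with the semigroup $S_t$ generated by
\[
O\mapsto\cL_RO-\tfrac{iU}2\,OZ_3 .
\]
When it is multiplied by $c_2^\dagger$, it evolves into $S_t(O_R^\dagger)^\dagger$. The
interacting bulk thus enters only through the two functions
\[
\chi_1(t)=\omega\big(S_t(1)\big),\qquad\chi_2(t)=\omega\big(S_t(a_3)\,a_3\big).
\]

Consider the Hilbert seminorm $\omega(OO^\dagger)^{1/2}$. The map $T_t^R$ contracts it,
by the Schwarz inequality and stationarity. Right multiplication by $e^{-iUtZ_3/2}$
preserves it. By the Trotter formula, $S_t$ is a contraction semigroup on the
associated Hilbert space. Every strongly continuous contraction semigroup is the
compression of a unitary group~\cite{SzNagy}. Hence
\[
\chi_j(t)=\int e^{-i\varepsilon t}\,d\nu_j(\varepsilon)\qquad(t\geq0)
\]
with probability measures $\nu_j$. Since $|\chi_j(t)-1|\le Ct$, each $\nu_j$ has mass at
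least $1/2$ in a bounded interval independent of the realization.

\emph{First bond.} From $h_1=(c_1-c_1^\dagger)a_2$ we find
\[
\cV_1\xi=i\big[(1-n_1)(c_2+\beta c_2^\dagger)+n_1(c_2^\dagger+\beta c_2)\big].
\]
For even $O_R$, the functional $\ell\circ\cV_1$ takes the value $i\omega(O_R)$ on
$(1-n_1)c_2O_R$ and on $n_1c_2^\dagger O_R$. It vanishes on the two terms proportional
to $\beta$. The two contributing terms evolve with the factors $e^{-gt-i\Omega t}$ and
$e^{-gt+i(\Omega+U)t}$. Equation~\eqref{eq:q} becomes
\begin{equation}
q_1=\int_0^\infty e^{-gt}\big[\chi_1+e^{2i\mu t}\,\overline{\chi_1}\,\big]dt
=\int\Big[\frac1{g+i\varepsilon}+\frac1{g-i(\varepsilon+2\mu)}\Big]d\nu_1(\varepsilon).
\end{equation}
The integrand has positive real part, so $\re q_1\ge c$.

\emph{Second bond.} Here $\cV_2\xi=i(\beta-1)c_1(c_2+c_2^\dagger)a_3$. For odd $O_R$,
\[
\ell\big(\cV_2[c_1c_2O_R]\big)=-i\omega(O_Ra_3),\qquad
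\ell\big(\cV_2[c_1c_2^\dagger O_R]\big)=-i\omega(a_3O_R).
\]
These two terms evolve with the factors $e^{-gt-i(2\Omega+U)t}$ and $e^{-gt}$. Using
$1-\beta=iU/(2g+iU)$ we obtain
\begin{equation}
q_2=(1-\beta)\int_0^\infty e^{-gt}
\big[e^{-i(\Omega+U)t}\chi_2+e^{i\Omega t}\,\overline{\chi_2}\,\big]dt
=\int\frac{iU\,d\nu_2(\varepsilon)}{[g+i(\varepsilon+\Omega+U)][g-i(\varepsilon+\Omega)]}.
\end{equation}
The denominator has imaginary part $gU$. Therefore
\[
\re q_2=\int\frac{gU^2\,d\nu_2(\varepsilon)}
{[g^2+(\varepsilon+\Omega+U)^2][g^2+(\varepsilon+\Omega)^2]}\ge c .
\]
The integrand has the form known from measurement-induced dephasing of a qubit by a
driven cavity~\cite{Gambetta}. Site 2 plays the role of the cavity, and the bulk
supplies the drive.

Finally $\omega_0(a_1\xi)=(1+\beta)/4$, and Eq.~\eqref{eq:avg} gives
\begin{equation}
A_1=\frac{\pi}{8W^2}\,\frac{2\kappa+iU}{\kappa+iU}\,\dis{q_1^{-1/2}q_2^{-1/2}} .
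\label{eq:A1}
\end{equation}
This completes the proof of Theorem~\ref{thm:main}.

\section{Adding particle gain}
\label{sec:gain}

Without interactions, gain has no qualitative effect. By Eq.~\eqref{eq:rule},
operators linear in the Majoranas feel the bath only through $g$. Hence
$\bar\theta(t)$ depends only on $\kappa+\gamma$, at all times. With interactions,
gain removes the algebraic tail altogether.

\begin{theorem}
Let $d=1$, $U\ne0$ and $\gamma>0$, and assume Eq.~\eqref{eq:weak}. Then
$|f(t)|\le Ce^{-ct}$ with the same constants for all realizations, and
$\bar\theta(t)\le C^2e^{-2ct}$.
\end{theorem}

\begin{proof}
The cut set is empty, so Theorem~\ref{thm:fixed} applies to all of
$[0,W]^{\mathbb N}$. Now use Eq.~\eqref{eq:factor}.
\end{proof}

An asymptotic exponent $\alpha<1$ is therefore excluded in this case as well.

\section{Intermediate times}
\label{sec:crossover}

For small $\mu$ and $U$, most of the signal is lost before the tails dominate. This
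regime can also be solved. With $p=2J_1$ and $k=2J_2$, define
\begin{gather}
\tilde\mu=\mu+\frac{U\sigma}2\,\frac{4g^2}{4g^2+k^2},\qquad D=p^2+(g+ik)(2g+ik),
\nonumber\\
\Gamma=\frac{g\tilde\mu^2}{p^2}+\frac{gU^2}{2(4g^2+k^2)}
+gU\sigma\re\frac{\mu(g+ik)-\tilde\mu(3g+ik)}{(2g+ik)D}.
\label{eq:Gamma}
\end{gather}

\begin{theorem}
Let $d=1$. Scale $\mu,U\propto\epsilon$ and $t\propto\epsilon^{-2}$, so that $\Gamma t$
is fixed. Then $\bar\theta(t)\to\Phi^2$ as $\epsilon\to0$, where
$\Phi=\dis{e^{-\Gamma t}}$.
\end{theorem}

\begin{proof}
This is a weak-coupling limit in the sense of Davies~\cite{Davies}. We prove it by
constructing an approximate eigenoperator. Fix a realization with $J_1>0$; the
errors in this proof may depend on it. Write $\cL=\cL_0+\cL_1$, where $\cL_1$ contains
$\mu$ and $U$.

The generator $\cL_0$ does not act on $a_1$. For each $n$ it preserves the finite
algebra generated by the Majoranas with $1\le x_w\le n$. On this algebra it is
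triangular in the degree of the monomials. Its eigenvalues in positive degree are
sums of one-particle eigenvalues~\cite{Prosen}, and these have negative real part
because $J_1>0$. So the algebra relaxes exponentially to an even state $\omega_\infty$.

Let $y_1=h_1b_2=b_1Z_2$ and $y_2=h_1a_3$. Then $\cL_1a_1=F:=\mu b_1+\frac U2y_1$, and
\[
\cL_0b_1=pa_2,\quad\cL_0a_2=-pb_1-ga_2,\quad
\cL_0y_1=ky_2-2gy_1+2g\sigma b_1,\quad\cL_0y_2=-ky_1-2gy_2 .
\]
The equation $\cL_0\hat F=-F$ is thus solved by
\[
\hat F=\tilde\mu\Big(\frac{g}{p^2}b_1+\frac1pa_2\Big)
+\frac U2\,\frac{2gy_1+ky_2}{4g^2+k^2}.
\]

The part of $\cL_1\hat F$ that contains $a_1$ is $-\frac12a_1\{F,\hat F\}$. Put
$\Gamma=\frac12\omega_\infty(\{F,\hat F\})$. Then $E=\cL_1\hat F+\Gamma a_1$ decays under
$\cL_0$. Hence $\cL_0\hat E=-E$ has a local solution $\hat E=O(\epsilon^2)$. The operator
$\tilde a=a_1+\hat F+\hat E$ obeys $\cL\tilde a=-\Gamma\tilde a+O(\epsilon^3)$. By
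contractivity, $f(t)=e^{-\Gamma t}+O(\epsilon+\epsilon^3t)$. Since $|f|\le1$, dominated
convergence gives the limit of the average.

It remains to evaluate $\Gamma$. Let
\[
u=\omega_\infty(ib_1b_2)+i\,\omega_\infty(ib_1a_3),\qquad
v=\omega_\infty(Z_2)+i\,\omega_\infty(ia_2a_3).
\]
Stationarity gives $pv=(g+ik)u$ and $pu+(2g+ik)v=2g\sigma$. Hence $u=2g\sigma p/D$ and
$v=2g\sigma(g+ik)/D$. Expanding the anticommutator gives
\[
\Gamma=\tilde\mu\Big[\frac g{p^2}\Big(\mu+\frac U2\re v\Big)-\frac U{2p}\re u\Big]
+\frac{U\mu}2\re\frac v{2g+ik}+\frac{gU^2}{2(4g^2+k^2)} .
\]
Inserting $u$ and $v$ yields Eq.~\eqref{eq:Gamma}.
\end{proof}

For $U=0$ the average is elementary:
\[
\Phi=e^{-y}-\sqrt{\pi y}\,\operatorname{erfc}\sqrt y,\qquad y=\frac{g\mu^2t}{4W^2}.
\]
The running exponent $d\ln(-\ln\Phi)/d\ln t$ is continuous. It tends to $1/2$ as
$y\to0$ and to $1$ as $y\to\infty$, so it takes every value in between, including
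$2/3$ and $3/4$.

For general $U$, the last two terms of Eq.~\eqref{eq:Gamma} are bounded functions of the
bonds. The same integral over $J_1$ then gives, for small $\epsilon^2t$,
\[
-\ln\Phi^2=\frac{\sqrt{\pi gt}}{W}\dis{|\tilde\mu|}+O(\epsilon^2t).
\]
Under pure loss, $\tilde\mu$ is nonzero even at $\mu=0$, because the depleted site 2
shifts the energy of site 1. The free and interacting chains then share this
square-root onset. For $\kappa=\gamma$ and $\mu=0$ the square root is absent. This
suggests why the fits of Ref.~\onlinecite{Carmele} looked universal for pure loss and
less so with gain. We have not refitted those data.

\section{Several protected sites}
\label{sec:d}

For general $d$, the exponent of the free chain is unchanged. For interactions of any
strength we obtain an algebraic lower bound on the mean modulus.

\begin{theorem}
(a) Let $U=0$, $\mu\ne0$ and $d\ge1$. Then $\limsup_{t\to\infty}t\,\bar\theta(t)>0$, and
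$\bar\theta(t)\le C_\delta t^{-1+\delta}$ for every $\delta>0$ and $t\geq1$.

(b) Let $d\ge2$ or $\gamma=0$. For arbitrary $\mu$ and $U$, without Eq.~\eqref{eq:weak},
\[
\limsup_{t\to\infty}\ t^4\inf_{N\ge2d+4}\dis{|\theta_N(t)|}>0 .
\]
\end{theorem}

\begin{proof}
(a) Here $f(t)=(e^{tX})_{11}$, with $X$ real and tridiagonal. Its off-diagonal part is
antisymmetric, with entries $\mu,2J_1,\mu,2J_2,\dots$. Its diagonal part is $-g\Pi$,
where $\Pi$ projects on the damped coordinates.

\emph{Lower bound.} The Laplace transform $\hat f(s)=[(s-X)^{-1}]_{11}$ has nonnegative
real part for $\re s>0$. Let $m_l(s)$ be the same resolvent element for the chain that
starts at site $l$. Then $\hat f=m_1$ and
\[
m_l^{-1}=s+\frac{\mu^2}{s+4J_l^2m_{l+1}} .
\]
The function $m_{d+1}$ is analytic, with positive real part, for $\re s>-g$. By the
recursion, $m_2$ is almost surely continuous at $s=-i\mu$, and its value $m_*$ there has
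positive real part.

Put $s=-i\mu+\eta$ and $J_1=\sqrt\eta\,y$. As $\eta\downarrow0$ we get
$\eta\hat f\to(2+4m_*y^2)^{-1}$. Fatou's lemma gives
\[
\liminf_{\eta\downarrow0}\sqrt\eta\,\re\dis{\hat f(-i\mu+\eta)}
\ge\frac\pi{4W}\dis{\re\,(2m_*)^{-1/2}}>0 .
\]
This would be impossible if $\dis{f(t)}=o(t^{-1/2})$.

\emph{Upper bound.} For a unit vector $v$, let $z(s)=\Pi e^{sX}v$. Then
\[
1-\|e^Xv\|^2=2g\,\|z\|_{L^2[0,1]}^2 .
\]
The tridiagonal equations of motion express the $2d$ protected coordinates, one after
another, through derivatives of $z$. Each off-diagonal entry is divided out once. With
$\mathcal J=J_1\cdots J_d$ this gives $\sum_{j=0}^{2d}\|z^{(j)}(0)\|\ge c\mathcal J$.

Each derivative of $z$ is bounded uniformly in $v$ and in the couplings. We use the
interpolation inequality
$\|z^{(j)}\|_\infty\le C\|z\|_{L^2}^{1-\vartheta}\|z\|_{H^n}^{\vartheta}$, with
$\vartheta=(j+\frac12)/n$~\cite{Nirenberg}. Taking $n$ large yields
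$\|z\|_{L^2}\ge c_\rho\mathcal J^\rho$ for every $\rho>1$. Consequently
\[
|f(t)|\le C\exp(-c\mathcal J^{2\rho}t)\le C'(\mathcal J^{2\rho}t)^{-b}
\]
for every $b>0$. The right-hand side has a finite average if $2\rho b<1$. We choose
$\rho$ close to $1$ and $b$ close to $1/2$, and use Eq.~\eqref{eq:factor}.

(b) Set the two outermost bonds at each end to zero. Then $\theta_N=f_0^2$ exactly. For
$d\ge2$ we have $f_0=\cos(\mu t)\cos(Ut/2)$. For $d=1$ and $\gamma=0$ we have
$f_0=\re[\frac{1+\beta}2e^{-i\Omega t}]+O(e^{-\kappa t})$. In both cases
$\limsup f_0^2\ge1/4$.

If instead these four bonds are at most $1/(80t)$, Duhamel's formula gives
$|\theta_N-f_0^2|\le1/10$. For large $t$ this event has probability $(80Wt)^{-4}$.
\end{proof}

\section{Conclusions and outlook}

We have determined the asymptotic decay of the Majorana edge correlation in a
disordered Kitaev chain with bulk dissipation. The three laws in
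Eq.~\eqref{eq:summary} replace the stretched exponential. They follow from counting
the bonds that must be weak to isolate the edge. One bond suffices in the free chain,
and two are needed with interactions and pure loss. With interactions and gain, no
choice of bonds isolates it. Each weak bond contributes a factor $t^{-1/2}$ at each of
the two edges.

For pure loss, the average decays much more slowly than was reported. This does not
rely on many-body localization, since the proofs hold for every $W>0$. The tail is
carried by rare samples with an almost isolated edge fermion, while almost every
individual sample relaxes exponentially. A slowly decaying average is therefore not in
itself evidence of a good topological memory.

Three cases remain open. For pure loss, the line $\mu=U/2$ requires degenerate
perturbation theory. For interacting chains with $d\ge2$ we have a lower bound on the
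mean modulus but no exact exponent. For interactions beyond Eq.~\eqref{eq:weak}, an exact
law would require control of the mixing of a strongly interacting bulk.

\end{document}
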